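\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[Theorem]{}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Mt}{\widetilde{\mathcal M}_g}
\newcommand{\Pt}{\widetilde{\mathcal Pic}_{d,g}}
\newcommand{\mgbar}{\overline{M}_g}

\title[Intersection theory of the universal Picard variety]
{On the intersection theory \\ of the universal Picard variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

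\begin{document}

\begin{abstract}
We give a closed formula for the $\lambda$ and $\delta_0$ coefficients of every divisor class on $\mgbar$ obtained by pushing forward a tautological class from the universal Picard variety. It holds in every degree and in every genus $g\geq 3$, and it computes virtual divisors defined by linear series with arbitrary Brill--Noether number. As an application, we correct the published class of the strong maximal rank divisor in genus $13$.
\end{abstract}

\maketitle

\section{Introduction}

Bini, Fontanari and Viviani \cite{BFV} reduced the Kodaira dimension of the universal Picard variety $P_{d,g}$ to a question about effective divisors of slope at most $7$ on $\mgbar$. The Kodaira dimension of $\mgbar$ itself depends on the same question with $13/2$ in place of $7$. Many of the divisors used for these purposes come from $P_{d,g}$: they are images of loci of line bundles with unexpected sections or syzygies (\cite{HM}, \cite{EH}, \cite{FP}, \cite{Far}, \cite{FJP}, \cite{FJP13}). The basic example is the following.

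\begin{Theorem}[\cite{HM}, \cite{EH}]\label{BN}
Modulo the classes $\delta_i$ with $i>0$, the class of a Brill--Noether divisor is proportional to $(g+3)\lambda-\frac{g+1}{6}\delta_0$.
\end{Theorem}

Every such construction has two parts: computing a virtual class, and proving that it is effective. The first part has been done family by family, and it becomes long once the Brill--Noether number is positive. Our main result does it in general.

Let $\Mt$ be the stack of smooth or irreducible one-nodal curves of genus $g$. On it, put $\delta=\delta_0$ and $\kappa=12\lambda-\delta$. Let $\phi:\JJ\to\Mt$ be the compactified Picard variety of degree $d$. Write $\pi$ for the universal quasistable curve and $\LL$ for the universal line bundle, and set
$$E_{a,b}=R\pi_*(\LL^a\otimes\omega_\pi^b)\qquad(a\geq1,\ b\in\mathbb Z).$$
A \emph{tautological class} on $\JJ$ is a polynomial in the classes $\ch_j(E_{a,b})$ which is formally invariant under twisting $\LL$ by a line bundle from the base (see \ref{taut}).

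\begin{Theorem}\label{main}
Let $g\geq3$ and let $\Pi$ be a tautological class of codimension $g+1$. Then $\phi_*\Pi$ is obtained as follows. Take variables $x_j,k_j$ of degree $j$ and a variable $z$ of degree $2$. With $c=b+\frac{a-1}{2}$, substitute
\begin{equation}\label{subst}
\begin{aligned}
\ch_1(E_{a,b})&\mapsto-a^2x_1+ac\,k_1+\tfrac{c^2}{2}\kappa+\tfrac{a^2-1}{24}(\kappa-2\delta),\\
\ch_2(E_{a,b})&\mapsto-a^3x_2+a^2c\,k_2+(a^3-a)z,\\
\ch_3(E_{a,b})&\mapsto-a^4x_3,\qquad \ch_j(E_{a,b})\mapsto0\quad(j\geq4).
\end{aligned}
\end{equation}
Then replace each monomial $x_1^j\,m$, where $m$ is not divisible by $x_1$, by $j!\,v(m)$. Here
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccccc}
m&1&x_3&x_2^2&x_2k_1&k_1^2&k_2&z&\kappa&\delta\\ \hline
v(m)&\frac{\kappa-\delta}{24}&\frac{\delta-3\kappa}{24}&\frac{5\kappa-\delta}{12}&\frac\kappa2&\kappa&-\frac\kappa2&\frac{\delta}{12}&\kappa&\delta
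\end{array}
\end{equation}
and $v(m)=0$ for every other $m$.
\end{Theorem}

Neither \eqref{subst} nor \eqref{table} depends on $g$ or $d$.

We next pass to linear series. Fix $r,s\geq1$ with $s-r=d-g+1$. Let $\WW\to\JJ$ parameterize the locally free quotients $\VV$ of rank $r$ of $R^1\pi_*\LL$, so that its image is the locus where $h^0\geq s$. It has a virtual class of relative dimension $\rho=g-rs$ over $\Mt$.

For a partition $\Lambda$ of $n$, let $H_\Lambda$ be the product of its hook lengths. Let $C_i$ be the sum of the $i$-th powers of the contents of its boxes, and put
$$\omega_2=C_1,\qquad\omega_3=C_2-\tbinom n2,\qquad\omega_{22}=\tfrac12\left(C_1^2-3C_2+n(n-1)\right).$$

\begin{Theorem}\label{series}
Let $\sum_\mu\Pi_\mu\,s_\mu(\VV)$ be a twist-invariant expression of codimension $\rho+1$. Here $\Pi_\mu$ is a polynomial in the $\ch_j(E_{a,b})$, the partition $\mu$ has at most $r$ parts, and $s_\mu(\VV)$ is the Schur polynomial in the Chern roots of $\VV$. The virtual push-forward of this class to $\Mt$ is computed by the rule of Theorem \ref{main}, after the substitution
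$$s_\mu(\VV)\mapsto\frac{x_1^n+2\omega_2\,x_1^{n-2}x_2+6\omega_3\,x_1^{n-3}x_3+4\omega_{22}\,x_1^{n-4}x_2^2}{H_\Lambda},$$
where $\Lambda=(s+\mu_1,\dots,s+\mu_r)$ and $n=|\Lambda|$.
\end{Theorem}

In Sections \ref{Sec-series} and \ref{Sec-quad} we recover, by short hand calculations, the class in Theorem \ref{BN} and the class used in \cite{FJP} to show that $\overline M_{22}$ is of general type. In genus $13$ the outcome differs from the literature.

\begin{Theorem}\label{thirteen}
The virtual divisor of curves of genus $13$ having a $g^5_{16}$ that is not quadratically normal has class
$$3\,(4563\,\lambda-673\,\delta_0)$$
on $\widetilde{\mathcal M}_{13}$.
\end{Theorem}

The value given in \cite[Thm. 1.4]{FJP13} is $3(5059\lambda-749\delta_0)$. Since $4563/673>6+10/13$, the slope inequality in \cite[Thm. 1.3]{FJP13} fails, and the classes derived from this one need revision. The transversality theorem of that paper is not affected.

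These results fall short of the main birational problem. After \cite{FV} and \cite{Far19}, that problem concerns the Kodaira dimension of $\overline M_{17}$ and $\overline M_{18}$, and we do not determine it. We solve the enumerative part of the method described above, and we prove no new effectivity statement.

The proof of Theorem \ref{main} goes as follows. We treat all tautological classes at once by means of a generating function. Twist-invariance then means that total derivatives may be discarded (Section \ref{Sec-prel}). Over smooth curves, the generating function is a Gaussian integral, which we evaluate in Section \ref{Sec-smooth}. This gives the coefficient of $\kappa$. The coefficient of $\delta$ is found in Section \ref{Sec-bound}, by gluing two moving points of a fixed curve of genus $g-1$. In both calculations, the unwanted dependence on $g$ is a multiple of one and the same total derivative.

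The closest earlier results are the push-forward formulas of Khosla \cite{Kho} for $\rho=0$, and the computations in \cite{Far}, \cite{FJP}, \cite{FJP13}. These use test curves, limit linear series and the Harris--Tu formula. Our boundary family is a variant of their test curves. Push-forwards of monomials in divisor classes on compactified Jacobians are studied in \cite{BMP}. The use of multiplication maps in Lemma \ref{wick} goes back to Beauville \cite{Bea}.

We work over $\mathbb C$, with rational cohomology, and we put $\chi=2g-2$.

\section{Preliminaries}\label{Sec-prel}

\begin{nota}\emph{Tautological classes.}\label{taut}
Let $\Pt$ be the part over $\Mt$ of the compactified Picard stack of Caporaso and Melo (\cite{Cap}, \cite{Melo}). Its objects are quasistable curves with a line bundle of degree $d$, having degree $1$ on the exceptional component if there is one. It is a $\mathbb G_m$-gerbe over a smooth Deligne--Mumford stack $\JJ$. The map $\phi:\JJ\to\Mt$ is flat and proper, with integral fibers of dimension $g$.

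For $b\gg0$, the line bundle $\det E_{1,b}$ has nonzero weight. Hence, with rational coefficients, we may regard $c_1(\LL)$ as a class on the universal curve over $\JJ$. It is defined up to adding a class from $\JJ$, and we call a choice of it a \emph{normalization}.

Let $R$ be the polynomial ring on symbols $e^j_{a,b}$, $j\geq1$, standing for $\ch_j(E_{a,b})$. Put $x_0=g-1-d$, and let $e^0_{a,b}=-ax_0+c\chi$ be the rank of $E_{a,b}$. A change of normalization is generated by the derivation
$$De^j_{a,b}=a\,e^{j-1}_{a,b}.$$
We call $\Pi\in R$ \emph{twist-invariant} if $D\Pi=0$. The class of such a $\Pi$ may be computed with any normalization, also after base change.

The classes $\kappa,\delta$ form a basis of $\Pic(\Mt)_\Q$, and $\kappa\neq0$ in $H^2(\mathcal M_g)$ (see \cite{AC}). So, for a twist-invariant $\Pi$ of degree $g+1$, we can write
\begin{equation}\label{alphabeta}
\phi_*\Pi=\alpha\kappa+\beta\delta.
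\end{equation}
\end{nota}

\begin{nota}\emph{The generating function.}\label{gen}
Take finitely many polynomials $h_{a,b}(y)$ with indeterminate coefficients, and set
$$H=\sum_{a,b}\sum_{j\geq0}h^{(j)}_{a,b}(0)\,e^j_{a,b}.$$
To give a linear functional $I$ on $R$ is the same as to give the formal series $I(e^H)$ in these coefficients. Define
\begin{align*}
P(t)&=-\sum a\,h_{a,b}(at),& F(t)&=\sum c\,h_{a,b}(at),\\
G(t)&=\sum h'_{a,b}(at),& Q(t)&=\sum c^2h'_{a,b}(at),
\end{align*}
and $\mathcal E=e^{x_0P+\chi F}(P')^g$. A function written without argument is evaluated at $t=0$. All expressions below have at most $(P')^3$ in the denominator. Since $g\geq3$, they become formal series after multiplication by $\mathcal E$.

Replacing each $h_{a,b}(y)$ by $h_{a,b}(y+at)$ replaces $H$ by $e^{tD}H$. It also translates $P,F,G,Q$ by $t$. The $t$-derivative of a series $I(e^H)$ is therefore $I(De^H)$. We conclude that \emph{a total derivative represents a functional which vanishes on all twist-invariant polynomials.}
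\end{nota}

\begin{nota}\emph{A restatement of Theorem \ref{main}.}
The substitution \eqref{subst} turns $H$ into
\begin{multline*}
x_0P+\chi F+P'x_1+P''x_2+P'''x_3+F'k_1+F''k_2\\
-(P''+G')z+\frac Q2\kappa-\frac{P'+G}{24}(\kappa-2\delta).
\end{multline*}
Exponentiate and apply \eqref{table}. The rule of Theorem \ref{main} is then represented by the series $\mathcal E\,(A\kappa+B\delta)$, where
\begin{align}
A&=\frac Q2-\frac G{24}+A_0(F),\label{A}\\
A_0(F)&=-\frac{P'''}{8P'^2}-\frac{F''}{2P'}+\frac{P''^2}{12P'^3}+\frac1{2P'}\Bigl(F'+\frac{P''}{2P'}\Bigr)^2,\notag\\
B&=\frac{P'}{24}+\frac G{12}+\frac{P'''}{24P'^2}-\frac{P''^2}{24P'^3}-\frac{P''+G'}{12P'}.\label{B}
\end{align}

Put $u=-x_0/\chi$ and $\widetilde F=F-uP$. Then $\mathcal E=e^{\chi\widetilde F}(P')^g$, and
\begin{equation}\label{shift}
A_0(F)=A_0(\widetilde F)+uF'-\tfrac12u^2P'.
\end{equation}
Finally, set
$$Z=\frac{P'''}{P'^2}+\frac{2\widetilde F''}{P'}-\frac{P''^2}{P'^3}+\frac{2\chi}{P'}\Bigl(\widetilde F'+\frac{P''}{2P'}\Bigr)^2.$$
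Since $\mathcal E'/\mathcal E=\chi\widetilde F'+gP''/P'$, we have
\begin{equation}\label{total}
\mathcal EZ=\frac{d}{dt}\left[\mathcal E\Bigl(\frac{P''}{P'^2}+\frac{2\widetilde F'}{P'}\Bigr)\right].
\end{equation}
By \ref{gen}, multiples of $\mathcal EZ$ may be discarded.
\end{nota}

\section{Integration over smooth Jacobians}\label{Sec-smooth}

In this section we compute the coefficient $\alpha$ in \eqref{alphabeta}. The setting is chosen so that it also covers the boundary calculation.

Let $\pi:\mathcal C\to S$ be a family of smooth curves of genus $h$, with relative canonical class $K_\pi$. Let $K$ be the class of a line bundle of relative degree $\chi$, and let $\nu$ be a rational divisor class of relative degree $1$. Write $\int$ for the push-forward along $\Pic^d(\mathcal C/S)\to S$ and along its base changes. If $\NN$ is the universal line bundle, put
$$\ell=c_1(\NN)-\frac d\chi K,\qquad\theta=-\tfrac12\pi_*\ell^2.$$
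The class $\ell$ has relative degree zero. We normalize it by $\pi_*(\nu\ell)=0$; the class $\theta$ does not depend on this choice. On $\mathcal C\times_S\mathcal C$, define
$$\gamma=\Delta-\nu_1-\nu_2+\pi_*\nu^2,$$
where $\Delta$ is the diagonal and subscripts denote pull-backs from the factors.

\begin{Lemma}\label{wick}
On the $m$-th fiber power of $\mathcal C$, and for an indeterminate $\tau$, we have
$$\int e^{\tau\theta}\,\ell_1\cdots\ell_m=\tau^{h-m/2}\sum\prod\gamma_{ij}.$$
The sum runs over the partitions of $\{1,\dots,m\}$ into pairs $\{i,j\}$.
\end{Lemma}

\begin{proof}
On $\Pic^0$, multiplication by $N$ has degree $N^{2h}$ and multiplies $\theta$ by $N^2$. So $\int\theta^j=0$ for $j\neq h$, while $\int\theta^h=h!$ by Poincar\'e's formula. The same holds on $\Pic^d$. Indeed, the map $\NN\mapsto\NN^{\chi}(-dK)$ to $\Pic^0$ has degree $\chi^{2h}$ and pulls $\theta$ back to $\chi^2\theta$. Thus $\int e^{\tau\theta}=\tau^h$.

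Let $y_1,\dots,y_m$ be the tautological sections over the fiber power, and let $a_1,\dots,a_m$ be sufficiently divisible integers. Translation by $\sum a_i(y_i-\nu)$ sends $\theta$ to
$$\theta-\sum_ia_i\ell_i-\tfrac12\sum_{i,j}a_ia_j\gamma_{ij}.$$
The operation $\int$ is invariant under translation, so
$$\int e^{\tau\theta-\tau\sum a_i\ell_i}=\tau^h\exp\Bigl(\frac\tau2\sum_{i,j}a_ia_j\gamma_{ij}\Bigr).$$
In each cohomological degree, this is a polynomial identity in the $a_i$. The lemma follows by taking the coefficient of $a_1\cdots a_m$.
\end{proof}

The formula may be restricted to diagonals or to sections. Say that $\pi_*(K^i\ell^j)$ has \emph{order} $2i+j-2$. By the lemma, if $M$ is a product of such classes of total order $w$, then $\int e^{\tau\theta}M$ lies in $H^w(S)$. The classes of negative order vanish. Hence only terms of order at most two contribute to $H^2(S)$.

Let $\gamma_\Delta=-K_\pi-2\nu+\pi_*\nu^2$ be the restriction of $\gamma$ to the diagonal. Let $\pi^{(2)}$ be the projection of $\mathcal C\times_S\mathcal C$ to $S$, and put
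$$I_1=\pi_*\gamma_\Delta^2,\quad I_2=\pi_*(K\gamma_\Delta),\quad I_3=\pi^{(2)}_*\gamma^3,\quad I_4=\pi^{(2)}_*(K_1\gamma K_2).$$
Expanding $\gamma^3$ with the help of $\Delta^2=-K_\pi\Delta$ gives
$$I_3=\pi_*K_\pi^2+6\pi_*(K_\pi\nu)-3(2h-2)\pi_*\nu^2.$$
We use two families.

\smallskip\noindent
\emph{Family I.} Take $S=\mathcal M_g$, $K=K_\pi$ and $\nu=K/\chi$. Then $\pi_*K^2=\kappa$, and
$$I_1=\frac{\chi+2}\chi\kappa,\quad I_2=-\frac{\chi+1}\chi\kappa,\quad I_3=\frac{\chi+3}\chi\kappa,\quad I_4=0.$$

\smallskip\noindent
\emph{Family II.} Fix a smooth curve $C$ of genus $g-1$. Take $S=(C\times C)\setminus\Delta$ and $\mathcal C=C\times S$. This family has two disjoint sections $p,q$, with cotangent classes $\psi_p,\psi_q$. Put
$$\psi=\psi_p+\psi_q,\qquad K=K_\pi+p+q,\qquad\nu=\tfrac12(p+q).$$
Then $\pi_*K^2=\psi$, $K\nu=0$, $\pi_*\nu^2=-\psi/4$ and $\gamma_\Delta=-K-\psi/4$. Therefore
\begin{align*}
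I_1&=\Bigl(1+\frac\chi2\Bigr)\psi,& I_2&=-\Bigl(1+\frac\chi4\Bigr)\psi,\\
I_3&=\Bigl(\frac32+\frac{3\chi}4\Bigr)\psi,& I_4&=\Bigl(1-\frac{\chi^2}4\Bigr)\psi.
\end{align*}

For either family, put $\xi=c_1(\NN)-K/2=\ell+uK$. Let $H_0$ be the value of $H$ when $e^j_{a,b}$ is replaced by the codimension $j$ part of $\pi_*e^{a\xi+cK}$.

\begin{Proposition}\label{gauss}
The component of $\int e^{H_0}$ in $H^2(S)$ is
\begin{align*}
&\mathcal E\Bigl(\frac Q2+A_0(F)-\frac Z{4\chi}\Bigr)\kappa&&\text{for Family I},\\
&\frac{\mathcal E}{P'}\Bigl(\frac Q2+A_0(F)+\frac{P''^2}{24P'^3}-\frac{\chi Z}{16}\Bigr)\psi&&\text{for Family II}.
\end{align*}
\end{Proposition}

\begin{proof}
Up to terms of order at least three, Taylor expansion gives
\begin{multline*}
H_0=\chi\widetilde F+P'\theta+\pi_*\Bigl(\widetilde F'K\ell-\frac{P''}6\ell^3\Bigr)\\
+\pi_*\Bigl(\frac{\widetilde F''}2K\ell^2-\frac{P'''}{24}\ell^4\Bigr)+\Bigl(\frac Q2+uF'-\frac{u^2}2P'\Bigr)\pi_*K^2.
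\end{multline*}
We apply Lemma \ref{wick} with $\tau=P'$.

The class $\ell^4$ admits three pairings, each giving $I_1$. In the square of $\pi_*\ell^3$, six pairings join the two factors three times, and each gives $I_3$.

Consider the remaining pairings in the square of the term of order one. They join the two factors exactly once, and replace $\ell^3$ by $3\gamma_\Delta\ell/P'$. The push-forward of $\gamma$ along either factor is zero. So classes from $S$ occurring in $\gamma_\Delta$ do not contribute. For Family II we may therefore replace $\gamma_\Delta$ by $-K$. For Family I these pairings give multiples of $I_4=0$.

The required component is thus $e^{\chi\widetilde F}(P')^h$ times
\begin{multline*}
-\frac{P'''}{8P'^2}I_1+\frac{\widetilde F''}{2P'}I_2+\frac{P''^2}{12P'^3}I_3+\frac1{2P'}\Bigl(\widetilde F'+\frac{P''}{2P'}\Bigr)^2I_4\\
+\Bigl(\frac Q2+uF'-\frac{u^2}2P'\Bigr)\pi_*K^2.
\end{multline*}
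It remains to insert the values of $I_1,\dots,I_4$ and to use \eqref{shift}.
\end{proof}

\begin{Corollary}\label{interior}
On twist-invariant polynomials, $\alpha$ is represented by $\mathcal EA$.
\end{Corollary}

\begin{proof}
Over $\mathcal M_g$, the Grothendieck--Riemann--Roch theorem gives
$$\ch(E_{a,b})=\pi_*\Bigl(e^{a\xi+cK}\bigl(1-\tfrac1{24}K^2+\cdots\bigr)\Bigr).$$
So $H=H_0-G\kappa/24$, up to terms of order at least three. We conclude by Proposition \ref{gauss}, \eqref{A} and \eqref{total}.
\end{proof}

\section{The boundary coefficient}\label{Sec-bound}

In this section we use Family II. Gluing $p$ to $q$ gives a map $S\to\Mt$, along which $\lambda=0$, $\delta=-\psi$ and $\kappa=\psi$. Hence $\phi_*\Pi$ pulls back to $(\alpha-\beta)\psi$. The class $\psi$ is nonzero, because the kernel of $H^2(C\times C)\to H^2(S)$ is spanned by the diagonal. So this family determines $\alpha-\beta$.

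\begin{nota}\emph{The universal family.}\label{univ}
Let $Y\to\Pic^d(C)\times S$ be the bundle of lines $\mathcal S\subset\NN_p\oplus\NN_q$. Let $\Sigma_p$ and $\Sigma_q$ be the sections of $Y$ along which the projections $\mathcal S\to\NN_p$ and $\mathcal S\to\NN_q$ vanish.

Blow up $C\times Y$ along the section $p$ over $\Sigma_p$, and along the section $q$ over $\Sigma_q$. Call the exceptional divisors $R_p$ and $R_q$. The line bundle $\NN(-R_p-R_q)$ has degree $1$ on the exceptional curves. On the strict transforms of $p$ and $q$, it restricts to
$$\NN_p(-\Sigma_p)\cong\mathcal S\cong\NN_q(-\Sigma_q).$$
Gluing these two sections, we obtain a family of quasistable curves with a line bundle. The induced proper map $Y\to\JJ\times_{\Mt}S$ is an isomorphism over the dense open set of line bundles on the stable curves. As $\phi$ is flat, we may compute the pull-back of $\phi_*\Pi$ by integrating over $Y$.
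\end{nota}

The class $K$ is trivial along $p$ and $q$. Our normalization therefore gives
$$y:=c_1(\NN_p)=-c_1(\NN_q)=\ell|_p.$$
Put $w=c_1(\mathcal S)$. Then $[\Sigma_p]=y-w$, $[\Sigma_q]=-y-w$ and $w^2=y^2$. The push-forward of a power series $f(w)$ from $Y$ to $\Pic^d(C)\times S$ is
\begin{equation}\label{divided}
\frac{f(-y)-f(y)}{2y},
\end{equation}
where the division is carried out formally. We give $y$ order one, and $\psi_p,\psi_q$ order two. This agrees with Lemma \ref{wick}, which also gives
\begin{equation}\label{ysquare}
\int e^{P'\theta}y^2=(P')^{g-2}\gamma_\Delta|_p=-(P')^{g-2}\,\frac\psi4.
\end{equation}

\begin{Lemma}\label{local}
For $w=-y$ we have $H=H_1+\eta(y,\psi_p)$, and for $w=y$ we have $H=H_1+\eta(-y,\psi_q)$. Here $H_1=H_0-G\psi/8$, up to terms of order at least three. The series $\eta(y,\psi_p)$ is divisible by $y$, and up to terms of order at least four
$$\eta(y,\psi_p)=P'y+\frac{P''+G'}3(y^2+y\psi_p)+\frac{P'''}6y^3.$$
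\end{Lemma}

\begin{proof}
The dualizing sheaf of the family in \ref{univ} pulls back to $\omega_C(p+q)$. The sheaf $\mathcal O(-aR_p)$ pushes forward to the $a$-th power of the ideal of the center of the blow-up, with no higher direct images; the same holds for $R_q$. Filtering the quotients by these ideals, and using the normalization sequence, we find
\begin{align*}
\ch(E_{a,b})={}&\ch\,R\pi_*\bigl(\NN^a\otimes\omega_C(p+q)^b\bigr)-e^{aw}\\
&-\sum_{i=0}^{a-1}e^{ay+i\psi_p}\bigl(1-e^{(a-i)(w-y)}\bigr)\\
&-\sum_{i=0}^{a-1}e^{-ay+i\psi_q}\bigl(1-e^{(a-i)(w+y)}\bigr).
\end{align*}

The first term does not involve $w$. By Grothendieck--Riemann--Roch it equals $\pi_*e^{a\xi+cK+(p+q)/2}$. Up to terms of order at least three, this is
$$\pi_*e^{a\xi+cK}-\psi/8+\cosh(ay).$$
We include all of the first term in $H_1$, except for $\cosh(ay)$.

At $w=-y$ the second sum vanishes, and what remains is
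$$\cosh(ay)-\sum_{i=0}^{a-1}e^{ay+i\psi_p}+\sum_{i=1}^{a-1}e^{(2i-a)y+i\psi_p}.$$
This series vanishes for $y=0$. Its expansion begins with
$$-a^2y-\frac{a^3-a}3(y^2+y\psi_p)-\frac{a^4}6y^3,$$
which gives the formula for $\eta$. The case $w=y$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{divided} and Lemma \ref{local}, the push-forward of $e^H$ to $\Pic^d(C)\times S$ is
$$e^{H_1}\left[P'+\frac{P''+G'}6\psi+\Bigl(\frac{P'''+P'^3}6+\frac{P'(P''+G')}3\Bigr)y^2\right],$$
up to terms of order at least three. Now integrate over $\Pic^d(C)$, using Proposition \ref{gauss} and \eqref{ysquare}. The component in $H^2(S)$ is $\mathcal E\psi$ times
$$\frac Q2+A_0(F)+\frac{P''^2}{24P'^3}-\frac{\chi Z}{16}-\frac G8+\frac{P''+G'}{12P'}-\frac{P'''}{24P'^2}-\frac{P'}{24}.$$
By \eqref{A} and \eqref{B}, this expression equals $A-B-\chi Z/16$.

In view of \eqref{total}, the functional $\alpha-\beta$ is represented by $\mathcal E(A-B)$ on twist-invariant polynomials. Together with Corollary \ref{interior}, this shows that $\phi_*$ is represented by $\mathcal E(A\kappa+B\delta)$, as required.
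\end{proof}

\section{Linear series}\label{Sec-series}

\begin{proof}[Proof of Theorem \ref{series}]
Represent $E_{1,0}$ by a complex of vector bundles $M^0\to M^1$. In the Grassmann bundle of rank $r$ quotients $M^1\to\VV$, the space $\WW$ is the zero locus of the composition $M^0\to\VV$. Its virtual class is the localized top Chern class of $(M^0)^\vee\otimes\VV$.

By the Gysin formula for Grassmann bundles (\cite{JLP}),
$$\bigl(s_\mu(\VV)\cap[\WW]^{\rm vir}\bigr)\quad\text{pushes forward to}\quad s_\Lambda(M^1-M^0).$$
The right-hand side is the Schur function whose power sums are $p_j=-j!\,\ch_j(E_{1,0})$. This identity holds universally, for bundles $M^0,M^1$ of arbitrarily large rank. So it commutes formally with twisting, and $\sum\Pi_\mu s_\Lambda$ is a twist-invariant polynomial of degree $g+1$. Theorem \ref{main} applies to it.

By the formula of Frobenius,
$$s_\Lambda=\frac1{H_\Lambda}\sum_{\epsilon\vdash n}\omega_\epsilon\,p_\epsilon.$$
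Here $\omega_\epsilon$ is the scalar by which the sum of the permutations of cycle type $\epsilon$ acts on the representation $\Lambda$. For transpositions, $3$-cycles and double transpositions, these scalars are $\omega_2$, $\omega_3$ and $\omega_{22}$ (see \cite[I.7]{Mac}).

Under \eqref{subst}, the power sum $p_j$ becomes $j!\,x_j$ for $j\leq3$ and zero for $j\geq4$. By \eqref{table}, only the identity and these three cycle types contribute.
\end{proof}

Write $\langle\ \rangle$ for the rule of Theorem \ref{series}, applied to a single term. Put $N_\Lambda=(g-3)!/H_\Lambda$. When the total codimension is $\rho+1$, we obtain
\begin{equation}\label{three}
\begin{aligned}
\langle x_1^js_\mu\rangle&=N_\Lambda\Bigl[\tbinom{g+1}4(\kappa-\delta)+\tfrac{g-2}4\,\omega_3(\delta-3\kappa)+\tfrac13\omega_{22}(5\kappa-\delta)\Bigr],\\
\langle x_1^jk_1s_\mu\rangle&=N_\Lambda\,(g-2)\,\omega_2\,\kappa,\\
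\langle x_1^jx_2s_\mu\rangle&=N_\Lambda\,\tfrac16\omega_2\,(5\kappa-\delta).
\end{aligned}
\end{equation}
For the other monomials, only the leading term $x_1^n/H_\Lambda$ contributes.

\begin{Corollary}
If $rs=g+1$, then $[\WW]^{\rm vir}$ pushes forward to
$$\frac{(g+1)\bigl(g^2-(s-r)^2\bigr)N_{(s^r)}}2\Bigl((g+3)\lambda-\frac{g+1}6\delta_0\Bigr).$$
\end{Corollary}

\begin{proof}
Put $e=s-r$. For the rectangle $(s^r)$ we have
$$\omega_3=\frac{g+1}3(e^2-g),\qquad\omega_{22}=\frac{g+1}8\bigl((g-3)e^2+2g\bigr).$$
The first line of \eqref{three} becomes
$$N_{(s^r)}\,\frac{(g+1)(g^2-e^2)}{24}\bigl((g+3)\kappa-(g-1)\delta\bigr).$$
Now substitute $\kappa=12\lambda-\delta$.
\end{proof}

\section{Divisors defined by quadrics}\label{Sec-quad}

On $\WW$, consider the class $\UU=E_{1,0}+\VV$ of rank $s$. Where $h^0=s$, it is the bundle of sections of $\LL$. We abbreviate
$$x=x_1,\qquad s_\mu=s_\mu(\VV),\qquad\varepsilon=\tfrac14(\kappa-\delta).$$
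Put $t_1=c_1(E_{2,0}-\Sym^2\UU)$ and $t_2=\ch_2(\Sym^2\UU-E_{2,0})$. We have
$$c_1(\Sym^2\UU)=(s+1)c_1(\UU),\qquad\ch_2(\Sym^2\UU)=(s+2)\ch_2(\UU)+\tfrac12c_1(\UU)^2.$$
So the substitution \eqref{subst} gives
\begin{equation}\label{tt}
\begin{aligned}
t_1&=(s-3)x-(s+1)s_1+k_1+\varepsilon,\\
t_2&=\tfrac{s+2}2(s_2-s_{11})+\tfrac12(x-s_1)^2+(6-s)x_2-2k_2-6z.
\end{aligned}
\end{equation}
The two classes considered below are second Chern classes of virtual bundles of rank one, so they are twist-invariant. We omit the terms $\varepsilon^2$ and $\varepsilon k_1$, which contribute zero.

\begin{proof}[Proof of Theorem \ref{thirteen}]
Here $(g,r,s)=(13,2,6)$. Outside a subset of codimension two in $\widetilde{\mathcal M}_{13}$, the space $\WW$ has the expected dimension and is the space of $g^5_{16}$'s of \cite[Sec. 2]{FJP13}. The bundles called $\mathcal E$ and $\mathcal F$ there are our $\UU$ and $E_{2,0}$, with the same convention on exceptional components.

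By definition, the virtual divisor is the push-forward of
$$c_2\bigl(\Sym^2\UU^\vee-E_{2,0}^\vee\bigr)=\tfrac12t_1^2-t_2.$$
By \eqref{tt}, this is
\begin{equation}\label{c13}
\begin{split}
&\bigl(4x^2-20xs_1+20s_2+28s_{11}\bigr)\\
&\qquad+(k_1+\varepsilon)(3x-7s_1)+\bigl(\tfrac12k_1^2+2k_2+6z\bigr).
\end{split}
\end{equation}
The partitions involved have the following invariants:
$$\begin{array}{c|cccc}
\Lambda&(6,6)&(7,6)&(8,6)&(7,7)\\ \hline
N_\Lambda&1&1/4&1/24&1/56\\
\omega_2&24&30&37&35\\
\omega_3&20&44&80&56\\
\omega_{22}&225&345&519&483
\end{array}$$

In the first bracket of \eqref{c13}, the coefficients multiplied by $N_\Lambda$ are $4,-5,\frac56,\frac12$. With these weights, the sums of $1$, $\omega_3$ and $\omega_{22}$ are $\frac13$, $-\frac{136}3$ and $-151$. By \eqref{three}, this bracket contributes
$$\tfrac{715+286}{3}(\kappa-\delta)-\tfrac{374}3(\delta-3\kappa)-\tfrac{151}3(5\kappa-\delta)=456\kappa-408\delta,$$
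where $715+286=\binom{14}{4}$. The other terms contribute
\begin{align*}
\langle k_1(3x-7s_1)\rangle&=11\bigl(72-\tfrac{105}2\bigr)\kappa=\tfrac{429}2\kappa,\\
\langle\varepsilon(3x-7s_1)\rangle&=1716\bigl(3-\tfrac74\bigr)\varepsilon=\tfrac{2145}4(\kappa-\delta),\\
\langle\tfrac12k_1^2+2k_2+6z\rangle&=66(\delta-\kappa).
\end{align*}
The total is $\frac14(4563\kappa-3513\delta)=13689\lambda-2019\delta_0$.
\end{proof}

\begin{nota}\emph{A check in genus $22$.}
Since Theorem \ref{thirteen} contradicts a published value, we test the same formulas on the divisor of curves of genus $22$ with a $g^6_{25}$ lying on a quadric. This case uses every entry of \eqref{table}.

Here $(r,s)=(3,7)$. The class to be pushed forward is $c_2(E_{2,0}-\Sym^2\UU)=\frac12t_1^2+t_2$, which equals
\begin{multline*}
\bigl(\tfrac{17}2x^2-33xs_1+37s_2+28s_{11}\bigr)-x_2\\
+k_1(4x-8s_1)+\varepsilon(4x-8s_1)+\bigl(\tfrac12k_1^2-2k_2-6z\bigr).
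\end{multline*}
Let $f=21!/H_{(7,7,7)}=1385670$. The invariants are:
$$\begin{array}{c|cccc}
\Lambda&(7,7,7)&(8,7,7)&(9,7,7)&(8,8,7)\\ \hline
420N_\Lambda/f&1&3/10&3/55&1/30\\
\omega_2&42&49&57&55\\
\omega_3&-28&0&42&14\\
\omega_{22}&819&1085&1435&1365
\end{array}$$
After division by $f$, the five terms contribute
$$\frac{5183\kappa-4579\delta}{132},\quad-\frac{5\kappa-\delta}{60},\quad\frac{12}5\kappa,\quad\frac{44}5(\kappa-\delta),\quad\frac{3\kappa-\delta}2.$$
Their sum is $(5707\kappa-4837\delta)/110$. The virtual class is therefore
$$50388\,(17121\lambda-2636\delta_0),$$
in agreement with \cite{FJP}.
\end{nota}

\end{document}
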